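# Very Affine Varieties and Linear Resolutions over the Exterior Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract:** Eisenbud, Popescu, and Yuzvinsky proved that the homology of a hyperplane arrangement complement has a linear resolution over the exterior algebra on $H^1$. We extend their theorem, over every field, to arrangements of smooth hypersurfaces of arbitrary degrees, to toric arrangements, and to a class of fans. For an arbitrary smooth very affine variety and rational coefficients, we locate the only obstruction to linearity in the mixed Hodge structure. It is absent for surfaces, it is determined by divisor classes for threefolds, and it occurs in every dimension at least three. We also show that linearity fails for elliptic arrangements, answering a question of Denham, Suciu, and Yuzvinsky.

Let $X$ be a smooth affine variety of dimension $\ell$, and let $E=\wedge H^1(X)$. When $X$ is the complement of an essential hyperplane arrangement, Eisenbud, Popescu, and Yuzvinsky [2003, Theorem 1.1] show that the $E$-module $H_*(X)$ is generated by $H_\ell(X)$ and has a linear resolution. Their argument applies to all matroids; see Kämpf and Römer [2009]. Such a complement is *very affine*, that is, a closed subvariety of a torus. Does the theorem hold for every smooth very affine variety?

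There is evidence that it might. Denham, Suciu, and Yuzvinsky [2017] view linearity, their *EPY property*, as the infinitesimal form of a vanishing theorem for local systems. Liu, Maxim, and Wang [2018], following Gabber and Loeser [1996], prove such a vanishing theorem for all smooth very affine varieties. The usual passage from local systems to cup products, however, requires characteristic $0$ and formality. Formality holds when each $H^k(X)$ is pure of weight $2k$ (Dupont [2016]), and Denham and Suciu [2018] use it to show that the resonance varieties of toric arrangements propagate, one of the consequences of linearity.

Our main result (Section 1) assumes neither purity nor formality. It shows that over $\mathbb Q$ linearity can be obstructed only by simple Hodge structures in $H^k(X)$, $k<\ell$, that have no component of type $(k,b)$. Consequently the theorem holds for all smooth very affine surfaces, and for threefolds we obtain a necessary and sufficient condition.

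Sections 2 and 3 contain two generalizations valid over every field, each of which includes the original theorem. In Section 2 the hyperplanes become smooth hypersurfaces of any degrees; we also treat toric arrangements there. In Section 3 the matroid becomes a fan satisfying a vanishing condition.

In Section 4 we answer the question above negatively in every dimension $\ell\ge3$. For $\ell\geq 5$ even the propagation of resonance fails. We also give counterexamples for surfaces in each positive characteristic, and for elliptic arrangements, where the EPY property was left open by Denham, Suciu, and Yuzvinsky [2017, Remark 6.6].

**Notation:** Varieties are complex and irreducible, and cohomology has coefficients in a field $K$. We write $[f]\in H^1(X)$ for the class of a unit $f$. An exterior algebra $\wedge V$, with $V$ in degree $1$, acts on $H^*(X)$ through a linear map from $V$ to the span of the integral classes in $H^1(X)$.

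Let $E=\wedge V$ and $n=\dim V$. A finite graded $E$-module $A$ is *$\ell$-linear* if its dual $A^*=\operatorname{Hom}_K(A,K)$ has a minimal free resolution
$$\cdots\to E^{\beta_2}(\ell-2)\to E^{\beta_1}(\ell-1)\to E^{\beta_0}(\ell)\to A^*\to0.\tag{1}$$
With $S=\operatorname{Sym}(V^*)$ and dual bases $e_i,x_i$ of $V,V^*$, we denote by $\mathbf L(A)$ the complex
$$\cdots\to A^k\otimes S\to A^{k+1}\otimes S\to\cdots,\qquad a\otimes s\mapsto\sum e_ia\otimes x_is.$$

## 1 The Homology of Very Affine Varieties

In this section $K=\mathbb Q$. Let $X$ be smooth. Write $F$ for the Hodge filtration and $\operatorname{gr}$ for the graded object of the weight filtration. By Deligne [1971], $\operatorname{gr}H^k(X)$ is a direct sum of simple rational Hodge structures, whose types $(a,b)$ satisfy $a,b\le k\le a+b$. Call such a summand $G$ *full* if $F^kG\ne0$, and *deficient* otherwise. Collecting the full and the deficient summands in all degrees gives
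$$\operatorname{gr}H^*(X)=P\oplus N.$$

**Theorem 1.1** *Let $X$ be a smooth affine variety of dimension $\ell$ with a quasi-finite morphism to a torus $T$, and let $E=\wedge H^1(X)$.*

*a) If $N^k=0$ for $k<\ell$, then $H_*(X)$ has the linear resolution (1) over $E$, and*
$$\sum_i\beta_it^i=\frac{\sum_k b_k(X)(-t)^{\ell-k}}{(1-t)^{b_1(X)}}.$$

*b) In general $N$ is a module over $\wedge H^1(T)$, and $H^*(X)$ is $\ell$-linear over this algebra if and only if $N$ is.*

*c) If $N^k=0$ for $k<\ell-1$, then $H^*(X)$ is $\ell$-linear over $E$ if and only if multiplication by some element of $\operatorname{gr}H^1(X)$ is injective on $N^{\ell-1}$.*

For a hyperplane arrangement $H^k(X)$ has type $(k,k)$, so $N=0$. The hypothesis of *a)* is much weaker. It allows all weights, it requires just one nonzero Hodge number of each simple summand, and it requires nothing of $H^\ell(X)$.

Let $\operatorname{NS}(X)\subset H^2(X)$ be the span of the divisor classes.

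**Corollary 1.2** *Let $X$ be a smooth very affine variety of dimension $\ell$. If $\ell\le2$, then $H^*(X)$ is $\ell$-linear over $E$. If $\ell=3$, it is $\ell$-linear if and only if multiplication by some element of $H^1(X)$ is injective on $\operatorname{NS}(X)$. In particular this holds when $X$ is factorial.*

*Proof.* By Hodge symmetry the types in $N^k$ satisfy $a,b<k\le a+b$. Thus $N^0=N^1=0$, and $N^2$ consists of the rational classes of type $(1,1)$ in $W_2H^2(X)$. By semisimplicity these lift to Hodge classes on a smooth projective compactification, so $N^2=\operatorname{NS}(X)$ by the Lefschetz $(1,1)$ theorem.

The map $\operatorname{NS}(X)\otimes S\to H^3(X)\otimes S$ is, in each degree, a morphism of mixed Hodge structures. It is therefore injective if and only if its weight-graded map is. A matrix of linear forms is injective over $S$ if and only if it is injective at some rational point, so our condition agrees with that of Theorem 1.1 *c)*. ∎

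The case $\ell=2$ includes the Milnor fibers of essential central arrangements in $\mathbb C^3$, which need not be formal (Zuber [2010]).

We prepare for the proof with some standard facts about the Bernstein-Gel'fand-Gel'fand correspondence. They hold over any field.

**Proposition 1.3** *a) A module $A$ is $\ell$-linear if and only if $H^k\mathbf L(A)=0$ for $k\ne\ell$. In this case*
$$\sum_i\beta_it^i=(1-t)^{-n}\sum_k\dim A^k\,(-t)^{\ell-k},$$
*and no nonzero element of degree less than $\ell$ is annihilated by $V$.*

*b) An extension of $\ell$-linear modules is $\ell$-linear. A module concentrated in degree $\ell$ is $\ell$-linear, and $E$ itself is $n$-linear.*

*c) Let $V'\to V$ be a linear map. If $A$ is $\ell$-linear over $\wedge V'$, then it is $\ell$-linear over $\wedge V$. The converse holds if the map is onto.*

*Proof.* Computing Tor from the Cartan resolution of $K$ shows that $\operatorname{Tor}^E_j(A^*,K)_{j-k}$ is dual to the cohomology of $\mathbf L(A)$ at $A^k\otimes S_j$. This gives the criterion in *a)*. The formula follows by taking Euler characteristics, and the last assertion is the case $j=0$. Part *b)* follows, since $\mathbf L$ is exact and $\mathbf L(E)$ is the Koszul complex.

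For *c)*, a surjection $V'\to V$ only extends scalars to a larger polynomial ring. It remains to treat the inclusion of a hyperplane $V'=\ker x$. The complex for $V'$ is then $\mathbf L(A)/x\mathbf L(A)$. If it is exact in degree $k$, then $x$ acts surjectively on $H^k\mathbf L(A)$, which vanishes by Nakayama's Lemma. ∎

The plan of deducing exactness of $\mathbf L$ from a vanishing theorem comes from the compact Kähler case; see Lazarsfeld and Popa [2010]. We use the equivariant spectral sequence studied by Papadima and Suciu [2010]. For the Hodge theory of the local systems involved, see also Elduque, Herradón Cueto, Maxim, and Wang [2021] and Elduque and Herradón Cueto [2024].

**Proposition 1.4** *Let $X$ and $T$ be as in Theorem 1.1. Put $A=H^*(X)$ and $S=\operatorname{Sym}H_1(T)$, so that $S_j$ has type $(-j,-j)$. There is a spectral sequence of rational mixed Hodge structures with*
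$$\mathcal E_1^{k,j}=A^k\otimes S_j,\qquad d_r:\mathcal E_r^{k,j}\to\mathcal E_r^{k+1,j+r},$$
*in which $d_1$ is, up to sign, the differential of $\mathbf L(A)$. For each $j$ and each $k\ne\ell$, we have $\mathcal E_r^{k,j}=0$ for large $r$.*

*Proof.* Let $R=\mathbb Q[\pi_1T]$, with augmentation ideal $\mathfrak m$, and let $\mathcal L$ be the tautological local system of free rank one $R$-modules on $T$. The theorem of Gabber and Loeser, in the form given by Liu, Maxim, and Wang [2018, Theorem 3.2], states that $H^i(T,\mathcal P\otimes\mathcal L)=0$ for every perverse sheaf $\mathcal P$ and every $i\ne0$. The morphism $u:X\to T$ is affine and quasi-finite, so $Ru_*\mathbb Q_X[\ell]$ is perverse (Beilinson, Bernstein, and Deligne [1982, Corollaire 4.1.3]). By the projection formula,
$$H^k(X,u^*\mathcal L)=0\quad\text{for }k\ne\ell.\tag{2}$$

These groups are computed by a complex $C$ of finitely generated free $R$-modules, since $X$ has the homotopy type of a finite complex. Take the spectral sequence of the filtration $\mathfrak m^jC$. As $\mathfrak m^j/\mathfrak m^{j+1}=S_j$, its first page is as stated. The map $d_1$ is multiplication by the extension class of $\mathcal L/\mathfrak m^2\mathcal L$, which is $\pm\sum e_i\otimes x_i$.

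Fix $j$ and $k\ne\ell$, and suppose $z\in\mathfrak m^jC^k$ has $dz\in\mathfrak m^{j+r}C^{k+1}$. By the Artin-Rees lemma, for $r$ large and independent of $z$ we have $dz\in d(\mathfrak m^{j+1}C^k)$. Thus $z$ is congruent modulo $\mathfrak m^{j+1}$ to a cocycle, which is a coboundary by (2). If also $r>j$, its class in $\mathcal E_r^{k,j}$ is zero.

Finally, all pages and differentials are built from the long exact sequences relating the groups $H^*(X,u^*(\mathfrak m^a\mathcal L/\mathfrak m^b\mathcal L))$. By Hain and Zucker [1987], $\mathcal L/\mathfrak m^b\mathcal L$ underlies an admissible variation of mixed Hodge structure, compatibly as $b$ varies. Its weight filtration is the $\mathfrak m$-adic one, with constant quotients $S_j$ of type $(-j,-j)$. By Saito [1990], these long exact sequences are sequences of mixed Hodge structures. ∎

*Proof of Theorem 1.1.* Put $A=H^*(X)$ and $U=H^1(T)$, and work first over $\wedge U$. Since $X$ is affine, $A^k=0$ for $k>\ell$.

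Multiplication by an element of $U$ is a morphism $A^k\otimes\mathbb Q(-1)\to A^{k+1}$. It therefore carries full summands to full summands and deficient ones to deficient ones. Thus $\operatorname{gr}A=P\oplus N$ as modules, and exactness of $\operatorname{gr}$ gives
$$\operatorname{gr}\mathcal E_2^{k,j}=H^k\mathbf L(P)_j\oplus H^k\mathbf L(N)_j.\tag{3}$$
Here the subscript indicates the degree in $S$. Every simple summand of the first term has $F^{k-j}\ne0$, and the second term has $F^{k-j}=0$. By semisimplicity each later term $\operatorname{gr}\mathcal E_r^{k,j}$ splits in the same way into a full and a deficient part.

The target of $d_r$ on $\mathcal E_r^{k,j}$ is a subquotient of $A^{k+1}\otimes S_{j+r}$, whose types $(a,b)$ satisfy $a\le k+1-j-r$. For $r\ge2$ it has $F^{k-j}=0$. Hence $\operatorname{gr}d_r$ vanishes on the full part for every $r\ge2$.

For $k<\ell$ nothing survives, by Proposition 1.4. The full part of (3) must therefore be exhausted by the images of differentials, and these come from subquotients of $H^{k-1}\mathbf L(N)$. We conclude that
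$$k<\ell\ \text{ and }\ H^{k-1}\mathbf L(N)=0\quad\Longrightarrow\quad H^k\mathbf L(P)=0.\tag{4}$$
Part *b)* follows from (3) and (4). In *a)* the module $N$ is concentrated in degree $\ell$, so *b)* and Proposition 1.3 apply.

For *c)*, put $V=H^1(X)$. Over $\wedge V$ the complex $\mathbf L(A)$ is a complex of mixed Hodge structures. Thus $A$ is $\ell$-linear if and only if $\operatorname{gr}A$ is $\ell$-linear over $\wedge\operatorname{gr}V$. Because $F^2V=0$, the subspace $N$ is a submodule over this algebra too.

The quotient $(\operatorname{gr}A)/N$ is isomorphic to $P$ over $\wedge U$, where it is $\ell$-linear by (4) and the hypothesis. By Proposition 1.3 *c)* it is $\ell$-linear over $\wedge\operatorname{gr}V$. Over that algebra we therefore have $H^k\mathbf L(\operatorname{gr}A)\cong H^k\mathbf L(N)$ for $k<\ell$. The only one of these modules that can be nonzero is the kernel of $N^{\ell-1}\otimes S\to N^\ell\otimes S$. It vanishes exactly when some element of $\operatorname{gr}V$ acts injectively on $N^{\ell-1}$. ∎

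**Remark 1.5** Linearity over $\mathbb Q$ implies linearity in all but finitely many characteristics. Form the complex $\mathbf L$ from integral cohomology. By generic freeness, after inverting one integer its terms and its cohomology modules are free over the base ring, and then its cohomology commutes with base change. Every prime can occur as an exception; see Example 4.4.

## 2 Arrangements of hypersurfaces

From now on $K$ is arbitrary. A finite set of smooth connected closed hypersurfaces in a smooth variety is an *arrangement* if near each point they are hyperplanes in suitable analytic coordinates. Its *strata* are the connected components of intersections of members, including the ambient variety.

**Theorem 2.1** *Over any field, $H^*(X)$ is $\ell$-linear over $\wedge H^1(X)$ in the following cases.*

*a) $X=\mathbb C^\ell\setminus\bigcup_{H\in\mathcal A}H$, where $\mathcal A$ is a set of hypersurfaces of any degrees in $\mathbb P^\ell$ that, together with the hyperplane at infinity $H_\infty\notin\mathcal A$, forms an arrangement with a zero-dimensional stratum in $\mathbb C^\ell$.*

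*b) $X$ is the complement in $(\mathbb C^*)^\ell$ of finitely many translates of subtori of codimension one.*

When all degrees are $1$, part *a)* is the theorem of Eisenbud, Popescu, and Yuzvinsky. In place of their Gröbner degeneration we use deletion and restriction.

**Lemma 2.2** *Let $X''$ be a smooth closed divisor, possibly empty, in a smooth variety $X'$, and let $X=X'\setminus X''$. Let $\wedge V$ act through $V\to H^1(X')$. If the Gysin maps $H^{k-2}(X'')\to H^k(X')$ vanish, there is an exact sequence of modules*
$$0\to H^*(X')\to H^*(X)\to H^{*-1}(X'')\to0.$$
*If moreover $H^*(X')$ is $w$-linear and $H^*(X'')$ is $(w-1)$-linear, then $H^*(X)$ is $w$-linear.*

*Proof.* Apply Proposition 1.3 *b)* to the Gysin sequence. ∎

*Proof of Theorem 2.1. a)* Each stratum $W$ of dimension $w\ge1$ is a smooth complete intersection. Indeed, choose $\ell-w$ members containing $W$ and transverse at one of its points. Their intersection is connected, hence equal to $W$, and by local linearity they are transverse all along it.

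Suppose $W\not\subset H_\infty$. For a subset $\mathcal B\subset\mathcal A$ with no member containing $W$, put
$$X(W,\mathcal B)=(W\cap\mathbb C^\ell)\setminus\bigcup_{H\in\mathcal B}H.$$
We regard its cohomology as a module over the exterior algebra on symbols $e_H$, $H\in\mathcal B$, where $e_H$ acts as the class of a reduced affine equation $f_H$. For $H\in\mathcal B$, write
$$\mathcal B'=\mathcal B\setminus\{H\},\qquad X'=X(W,\mathcal B'),\qquad X''=X'\cap H.$$
Then $X''$ is a smooth principal divisor in $X'$. If it is nonempty, it is finite when $w=1$, and equals $X(W\cap H,\mathcal B')$ when $w\ge2$.

We first show, by induction on $|\mathcal B|$ for all $W$ at once, that the Gysin maps of $X''\subset X'$ vanish and that monomials in the $e_H$ span $H^k(X(W,\mathcal B))$ for $k<w$.

Let $\mathcal B=\emptyset$ and $D=W\cap H_\infty$. By the Lefschetz theorem, powers of the hyperplane class $h$ span the cohomology of $W$ and of $D$ below their middle degrees, and $h^i\ne0$ on $W$ for $2i\le w$. The Gysin map of $D\subset W$ sends $h^{i-1}$ to $h^i$. Hence $H^k(W\setminus D)=0$ for $0<k<w$.

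In the inductive step, every class of degree less than $w-1$ on $X''$ is restricted from $X'$. Its Gysin image is a multiple of the class of the principal divisor $X''$, so it is zero. The remaining Gysin maps land above degree $w$, where the affine variety $X'$ has no cohomology. Thus Lemma 2.2 applies. For a monomial $m$ indexed by $\mathcal B'$, the residue of $e_Hm$ is $\pm m$, which proves the assertion about generators.

Next we show, again by induction on $|\mathcal B|$, that $H^*(X(W,\mathcal B))$ is $w$-linear whenever $\mathcal B$ contains $w$ members $H_1,\dots,H_w$ meeting $W$ transversely at a point $p\in\mathbb C^\ell$. The case $W=\mathbb P^\ell$, $\mathcal B=\mathcal A$ is the theorem.

If $|\mathcal B|=w$, the map $\wedge K^w\to H^*(X(W,\mathcal B))$ is injective, as one sees on a small torus around $p$. Its cokernel lies in degree $w$, so Proposition 1.3 *b)* applies.

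Otherwise choose $H\in\mathcal B$ different from the $H_i$. By Lemma 2.2 and induction we may assume $w\ge2$ and $X''\ne\emptyset$, and it suffices to find $w-1$ of the $H_i$ meeting $W\cap H$ transversely at a point of $\mathbb C^\ell$. If $p\in H$, they can be found at $p$. If $p\notin H$, then $H$ is transverse to each of the curves
$$C_j=W\cap\bigcap_{i\ne j}H_i,$$
and it suffices that $H$ meet one of them in $\mathbb C^\ell$.

Suppose it meets none. Then $H\cap C_j\subset H_\infty\cap C_j$, and counting points shows that $H$ is a hyperplane and the two sets are equal. Thus $f_H$ has no zeros or poles on $C_j$, and the hyperplane $f_H=f_H(p)$ contains every $C_j$. By degree, a hyperplane containing two distinct irreducible reduced hypersurface sections of a variety contains the variety. Ascending through the intersections $W\cap\bigcap_{i\in J}H_i$, we find that $f_H$ is the nonzero constant $f_H(p)$ on $W\cap\mathbb C^\ell$. This contradicts $X''\ne\emptyset$.

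*b)* Write $T=(\mathbb C^*)^\ell$. We prove by induction on $\ell$ and on the number of hypersurfaces that $H^k(X;\mathbb Z)$ is torsion-free, that $H^k(X;\mathbb Q)$ has weight $2k$, and that $H^*(X)$ is $\ell$-linear over $\wedge H^1(T)$. The first two assertions are known, and the weight argument is that of Looijenga [1993] and Dupont [2016]. All three hold for $X=T$.

Delete one hypersurface $H$ to get $X'$, and put $X''=H\cap X'$. This is a toric arrangement complement in $H\cong(\mathbb C^*)^{\ell-1}$. The rational Gysin map goes from weight $2k-2$ to weight $2k$, so it vanishes. The integral one vanishes because its target is torsion-free. This gives the first two assertions for $X$, and the vanishing of the Gysin maps over $K$. Since $H^1(T)\to H^1(H)$ is onto, Lemma 2.2 and Proposition 1.3 *c)* finish the proof. ∎

## 3 The module $A(\Sigma)$

Let $\Gamma$ be a lattice, and let $\Sigma$ be a rational fan in $\Gamma\otimes\mathbb R$ of pure dimension $\ell$. Write $\Gamma_\tau$ for the lattice points in the span of a cone $\tau$. Following Itenberg, Katzarkov, Mikhalkin, and Zharkov [2019], put
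$$A(\sigma)=\operatorname{Hom}\Big(\sum_{\tau\supset\sigma}\wedge\Gamma_\tau,\ K\Big),\qquad A(\Sigma)=A(0),$$
with the sum taken in $\wedge\Gamma$. Contraction makes these into modules over $E=\wedge\operatorname{Hom}(\Gamma,K)$.

The restriction maps, with incidence signs, define a complex of $E$-modules
$$C^q=\bigoplus_{\dim\sigma=q}A(\sigma).$$
The degree $p$ part of its $q$-th cohomology is the compactly supported tropical cohomology $H^{p,q}_c(\Sigma)$. We write $\Sigma^\sigma$ for the star of $\sigma$, a fan for the lattice $\Gamma/\Gamma_\sigma$.

**Theorem 3.1** *Suppose that $H_c^{p,q}(\Sigma^\sigma)=0$ whenever $\sigma\in\Sigma$ and $p+q<\dim\Sigma^\sigma$. Then $A(\Sigma)$ is $\ell$-linear.*

The argument is an exterior algebra version of the local-to-global method of Denham, Suciu, and Yuzvinsky [2017].

*Proof.* We use induction on $\ell$, the case $\ell=0$ being clear. For $\sigma\ne0$, choose a splitting $\Gamma=\Gamma_\sigma\oplus\Gamma'$. It splits every $\Gamma_\tau$ with $\tau\supset\sigma$, so
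$$A(\sigma)\cong\wedge\operatorname{Hom}(\Gamma_\sigma,K)\otimes_KA(\Sigma^\sigma).$$
Hence $\mathbf L(A(\sigma))$ is the tensor product over $K$ of a Koszul complex and $\mathbf L(A(\Sigma^\sigma))$. By induction it has cohomology only in degree $\ell$.

Let $D$ be the total complex of $\mathbf L(C^\bullet)$, and $D'$ the subcomplex formed by the terms with $q\ge1$. By the preceding paragraph, $H^k(D')=0$ for $k\le\ell$. Taking cohomology first in the direction of $C^\bullet$ gives a spectral sequence for $D$ with terms $H_c^{p,q}(\Sigma)\otimes S$. Thus $H^k(D)=0$ for $k<\ell$.

Since $D/D'=\mathbf L(A(\Sigma))$, this last complex is exact below degree $\ell$. It is zero above degree $\ell$. ∎

**Example 3.2** Tropical Poincaré duality for a fan implies that $H_c^{p,q}$ vanishes unless $q$ is its dimension. Over $\mathbb Q$, the theorem therefore applies to all the homologically smooth fans of Amini and Piquerez [2024], including their quasilinear fans. For the Bergman fan of a matroid and its stars, duality holds over $\mathbb Z$ (Jell, Rau, and Shaw [2018]), and $A(\Sigma)$ is the projective Orlik-Solomon algebra (Zharkov [2013]). We recover the original theorem for all matroids and all fields.

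**Example 3.3** Let $\Sigma$ consist of the coordinate cones indexed by a pure simplicial complex $\Delta$, so that $A(\Sigma)$ is the exterior face ring. For a face $\tau$, the part of $C^\bullet$ of multidegree $\tau$ is the augmented cochain complex of the closed star of $\tau$. It is acyclic unless $\tau=\emptyset$. The hypothesis of Theorem 3.1 thus becomes Reisner's criterion for $\Delta$ to be Cohen-Macaulay. In this case it is also necessary, by Aramova, Avramov, and Herzog [2000] and Eagon and Reiner [1998].

## 4 Where does linearity fail?

For $e\in H^1(X)$, write $H^k(e,X)$ for the cohomology in degree $k$ of multiplication by $e$ on $H^*(X)$. If $H^*(X)$ is $\ell$-linear, then resonance *propagates*: $H^k(e,X)\ne0$ implies $H^{k+1}(e,X)\ne0$ for $k<\ell$ (Eisenbud, Popescu, and Yuzvinsky [2003, Theorem 4.1]).

**Theorem 4.1** *For each $\ell\ge3$ there is a smooth very affine variety $X$ of dimension $\ell$ with the following properties over every field.*

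*a) Some nonzero class in $H^2(X)$ is annihilated by $H^1(X)$. Thus $H^*(X)$ is not $\ell$-linear.*

*b) There is $e\in H^1(X)$ such that, for $k<\ell$, we have $H^k(e,X)\ne0$ exactly when $k\in\{2,3\}$. Thus resonance does not propagate if $\ell\ge5$.*

For $\ell=3$ the example is an open subset of a multiview variety; compare Aholt, Sturmfels, and Thomas [2013].

*Proof.* Divide $3\ell$ general hyperplanes in $\mathbb P^\ell$ into three groups of $\ell$. The $i$-th group meets in a point $p_i$, and these three points are not collinear. Blow them up, and let $X$ be the complement of the strict transforms of the hyperplanes.

The projections from the $p_i$ map the blowup to $(\mathbb P^{\ell-1})^3$. Each scheme-theoretic fiber is the intersection of three lines, one through each $p_i$, so it is empty or a reduced point. The map is therefore a closed embedding. Since $X$ is the preimage of a product of tori $T_1\times T_2\times T_3$, it is very affine.

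The variety $X$ is the union of the arrangement complement $X_0$ and three disjoint divisors $D_i$. Each $D_i$ maps isomorphically to $T_i$, and to a point of $T_j$ for $j\ne i$. As the hyperplanes are general, $B=H^*(X_0)$ is the algebra $\wedge V_0$ truncated above degree $\ell$, where $V_0\subset K^{3\ell}$ consists of the vectors of sum zero. Put $V_i=H^1(T_i)$, and consider the residue map
$$\rho:B\to C,\qquad C^k=\bigoplus_iH^{k-1}(D_i)=\bigoplus_i\wedge^{k-1}V_i.$$

In degree $1$ it sums the coordinates in each group. Its kernel there is $H^1(X)=V_1\oplus V_2\oplus V_3$, and its cokernel is $K$. In degree $k\ge2$ it is onto: if $\eta\in V_0$ has residue $1$ along $D_i$ and $v\in\wedge^{k-1}V_i$, then $\rho(\eta v)=\pm v$, because $v$ restricts to zero on the other two divisors. The Gysin sequence gives
$$0\to Kc\to H^*(X)\to\ker\rho\to0,\qquad\deg c=2.$$
The ideal $Kc$ is concentrated in degree $2$, which proves *a)*.

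Choose $e$ with nonzero component in each $V_i$. Multiplication by $e$ is exact on $C$, and exact on $B$ below degree $\ell$. Its cohomology on $\operatorname{im}\rho$ is therefore a single copy of $K$ in degree $2$. For $k<\ell$, its cohomology on $\ker\rho$ is then $K$ if $k=3$ and zero otherwise. The class $c$ contributes one more copy of $K$ in degree $2$, which proves *b)*. ∎

In the next proposition and example $K=\mathbb Q$. The classes in $H^k$ that vanish on a given dense Zariski open set form a mixed Hodge substructure. It has $F^k=0$, since logarithmic forms remain nonzero in cohomology on restriction. Such classes are thus deficient, and they give a general source of counterexamples.

**Proposition 4.2** *Let $Y$ be a smooth affine variety of dimension at least $2$. Suppose that $0\ne c\in H^k(Y)$ vanishes on a dense Zariski open set, and that $c\cdot H^1(Y)=0$. Then $Y$ has a very affine dense open subset $X$ on which $c$ is nonzero and annihilated by $H^1(X)$.*

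*Proof.* By Bloch and Ogus [1974], a class on a smooth variety that vanishes generically vanishes in a Zariski neighborhood of every point. So there are nonzero regular functions $g_i$ and a relation $\sum a_ig_i=1$ such that $c$ vanishes on each set $\{g_i\ne0\}$. Choose algebra generators $y_\nu$ of $\mathcal O(Y)$, and let $B$ be the complex span of $1$, the $y_\nu$, and the $a_iy_\nu$.

The linear system $\mathbb C+g_iB$ has no base points and separates points where $g_i\ne0$. By Bertini's theorem, $1+g_ih$ has a smooth irreducible divisor for general $h\in B$. For each $i$ choose a general basis $h_{ij}$ of $B$. Take it so small that the functions $u_{ij}=1+g_ih_{ij}$ have no zeros on a fixed compact deformation retract of $Y$.

Let $X$ be the open set where all $u_{ij}$ are nonzero. Then $H^*(Y)$ injects into $H^*(X)$. The $u_{ij}$ generate $\mathcal O(Y)$, so $X$ is very affine. Since their divisors are reduced and irreducible, $H^1(X)$ is spanned by $H^1(Y)$ and the classes $[u_{ij}]$.

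Finally, $X$ is covered by the open sets $\{g_i\ne0\}$ and $\{|u_{ij}-1|<1\}$. The class $c$ vanishes on the first and $[u_{ij}]$ on the second, so their product is zero. ∎

**Example 4.3** Corollary 1.2 covers all very affine hypersurface complements in $\mathbb C^\ell$ for $\ell\le3$. This bound is sharp. Let $Q\subset\mathbb C^3$ be the quadric $xy=z(z-1)$. It has the homotopy type of a $2$-sphere, and the line $x=z=0$ generates $H^2(Q)$. Thus
$$Y=(\mathbb C^3\setminus Q)\times\mathbb C^{\ell-3}$$
has cohomology only in degrees $0$, $1$, and $3$. A generator $c$ of $H^3(Y)$ vanishes where $z\ne0$, because its residue does and $H^3(\mathbb C^2\times\mathbb C^*)=0$. For every $\ell\ge4$, Proposition 4.2 produces a very affine hypersurface complement in $\mathbb C^\ell$ whose cohomology is not $\ell$-linear.

**Example 4.4** In characteristic $p$, Corollary 1.2 fails even for surfaces with pure cohomology. Let $\pi$ be the $p$-th power map of $T=(\mathbb C^*)^2$, and let $f$ be the norm of $1+x+y$ under $\pi$. The $p^2$ conjugates of this line are distinct, so $f$ is a reduced equation of an irreducible curve. Put $X=T\setminus\{f=0\}$. Since $\pi^{-1}(X)$ is a line arrangement complement, $H^k(X;\mathbb Q)$ has weight $2k$.

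Over any field $[x],[y],[f]$ form a basis of $H^1(X)$, and $[f]$ is the transfer of $[1+x+y]$. We have $\pi^*[x]=p[x]$ and $\pi^*[y]=p[y]$. In characteristic $p$ the projection formula therefore gives $[f][x]=[f][y]=0$. Also $[f]^2=0$, so $[f]$ is annihilated by $H^1(X)$.

We turn to elliptic arrangements, with $K$ arbitrary.

**Theorem 4.5** *Let $C$ be an elliptic curve and $\ell\ge3$. Let $X\subset C^\ell$ be the complement of the hypersurfaces $z_i=0$ for all $i$, and $z_i=z_j$ for all $i<j$ except $(i,j)=(1,2)$. Then $H^1(X)$ annihilates a nonzero class of degree $2$, while $H^\ell(X)\ne0$. In particular $H_*(X)$ is not generated in a single degree.*

*Proof.* Let $x,y$ be a symplectic basis of $H^1(C;\mathbb Z)$, with pullbacks $x_i,y_i$. The classes of the removed hypersurfaces are $x_iy_i$ and $(x_i-x_j)(y_i-y_j)$, and they are linearly independent over $K$. By the localization sequence, $H^1(X)=H^1(C^\ell)$, and the kernel of $H^2(C^\ell)\to H^2(X)$ is spanned by
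$$x_iy_i\qquad\text{and}\qquad x_iy_j+x_jy_i\quad(i<j,\ (i,j)\ne(1,2)).$$
Thus $c=x_1y_2+x_2y_1$ is nonzero on $X$. The relations $x_1y_1=x_2y_2=0$ show that it is annihilated by $x_1,x_2,y_1,y_2$. For $k\ge3$,
$$x_kc=-x_1(x_ky_2)-x_2(x_ky_1)=(x_1x_2+x_2x_1)y_k=0,$$
$$cy_k=-(x_1y_k)y_2-(x_2y_k)y_1=x_k(y_1y_2+y_2y_1)=0.$$
Finally, $X$ contains the product of $\ell$ disjoint parallel circles in $C\setminus\{0\}$ on which $x$ has value $1$. Hence $x_1\cdots x_\ell\ne0$. ∎

Both classes lie in the subalgebra generated by $H^1(X)$, so that algebra fails the EPY property as well.

**Problem 4.6** We leave two questions open. In Theorem 1.1 *a)*, does it suffice to assume that no nonzero class of degree less than $\ell$ vanishes on a dense Zariski open set? The proof of Corollary 1.2 shows that it does for $\ell\le3$. And does resonance propagate for elliptic arrangements? This is the other half of the question of Denham, Suciu, and Yuzvinsky, and Theorem 4.5 does not decide it.
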